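\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\CC{\mathbf{C}}
\def\cF{\mathcal{F}}

\title[Rich phase transitions at prescribed parameters]{A short construction of rich phase transitions\\ at prescribed parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz, Gelfert, and Rams proved that the pressure of the central geometric potential of a transitive partially hyperbolic set can have any finite number of rich phase transitions. We give a short proof of their theorem. The example is a step skew product whose fiber maps are M\"obius transformations and one orientation reversing map. In a suitable coordinate the M\"obius maps are translations. The gap in the central Lyapunov spectrum then follows from the chain rule, and transitivity follows from the minimality of an irrational rotation.

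The transitions can be placed at any prescribed negative parameters. As in the original example, the set is a non-hyperbolic relative homoclinic class in which saddles of two different indices are dense.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $F$ be a homeomorphism of a compact metric space $\Lambda$ and let $\varphi\colon\Lambda\to\bR$ be continuous. By the variational principle (see~\cite[Chapter 9]{Wal}), the topological pressure of $t\,\varphi$ is
\begin{equation}\label{e.vp}
	P(t)=P_{F|\Lambda}(t\,\varphi)=\sup_\mu\Big(h(\mu)+t\int\varphi\,d\mu\Big),
\end{equation}
where $\mu$ runs over the ergodic invariant probability measures and $h(\mu)$ is the entropy. Measures realizing the supremum are the \emph{equilibrium states} for $t\,\varphi$. A parameter at which $P$ is not real analytic is a \emph{phase transition}. It is called \emph{rich} when it has two equilibrium states of positive entropy.

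H\"older potentials on hyperbolic basic sets have no phase transitions. On the other hand, transitions are easy to produce without transitivity: take disjoint full shifts and a potential that is constant on each of them (compare~\cite{IomTod}). D\'iaz, Gelfert, and Rams~\cite[Theorem 1]{DGR14} showed that arbitrarily many rich transitions occur for the central geometric potential of a \emph{transitive} partially hyperbolic set. We prove their theorem in the following form, in which the parameters are also prescribed.

\begin{maintheorem}\label{t1}
Let $k\ge1$, let $t_k<\cdots<t_1<t_0<0$, and let $M$ be a manifold of dimension $d\ge3$. There are a $C^\infty$ diffeomorphism $F$ of $M$ and a compact, invariant, topologically transitive set $\Lambda$ with a partially hyperbolic splitting
\[
	T_\Lambda M=E^s\oplus E^c\oplus E^u
\]
into non-trivial bundles, $\dim E^c=1$, such that for the continuous potential $\varphi=-\log\,\lVert dF|_{E^c}\rVert$ the following holds.
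\begin{enumerate}
\item The pressure $P$ is affine, and so real analytic, on each of the intervals $(-\infty,t_k),(t_k,t_{k-1}),\ldots,(t_1,t_0)$.
\item It is not differentiable at any of $t_1,\ldots,t_k$.
\item For $\ell=1,\ldots,k$ there are two ergodic equilibrium states for $t_\ell\,\varphi$ with positive entropy and different averages of $\varphi$.
\end{enumerate}
\end{maintheorem}

The set $\Lambda$ is the maximal invariant set of a step skew product over a horseshoe, with fiber $[0,1]$. The alphabet is divided into $k+1$ levels. While an itinerary stays in level $\ell$, the fiber is moved by a M\"obius map $f_\ell$ that repels from $0$ and attracts to $1$. At each change of level it is moved by a decreasing map $g$ that sends $1$ to $0$ and $0$ into $(0,1)$. Thus every level gives a ``lateral'' horseshoe with central coordinate $0$, and we can choose its entropy and its central exponent separately. The maps $f_\ell$ are isometries of the metric $dx/(x(1-x))$ on $(0,1)$. Hence the exponents of all other ergodic measures have an upper bound that depends only on $g$. When the lateral exponents are large, $P$ is therefore the maximum of $k+1$ affine functions on $(-\infty,t_0]$.

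The plan of exposing several lateral horseshoes by heterodimensional cycles, so that each spectral gap produces a transition, is that of~\cite{DGR14}. It builds on the examples with one transition in~\cite{LOR,DG,DGR11}. A M\"obius map and an orientation reversing map already generate the fiber dynamics of the horseshoe of D\'iaz, Horita, Rios, and Sambarino~\cite{DHRS}, and our bound on the exponents is a version of the product formula for its derivatives in~\cite[Section 3.1]{LOR}. The coordinate in which M\"obius maps become translations and the use of rationally independent exponents to obtain minimality are also known tools, see~\cite{GhaHom} and compare~\cite{Ily}. Exposed pieces of homoclinic classes are studied further in~\cite{DGMR}. Transitions at prescribed parameters were obtained in~\cite{KQW} in a different setting, that of continuous non-H\"older potentials on a full shift.

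The simplification comes from giving each lateral horseshoe its own symbols and its own M\"obius map. Full shifts with constant potential replace the sub-shifts defined by frequencies in~\cite{DGR14}, so we need no mixing lemma, no entropy asymptotics, no cones, and no theorem on analyticity of the pressure. The spectral gap, which is imported there from~\cite{DGR11} under a list of inequalities on the fiber maps, becomes Lemma~\ref{l.gap}. Lemma~\ref{l.refl} replaces the expanding itineraries and the analysis of invariant manifolds in the proof of transitivity. In exchange, our alphabet grows with $k$, while~\cite{DGR14} uses three symbols and fiber maps that depend on long words. Besides basic ergodic theory, we quote only the disc theorem of differential topology and Bowen's entropy inequality for factors. Both are stated where they are used.

In Section~\ref{s:base} we choose the symbols and the affine functions. In Section~\ref{s:smooth} we define $F$ and prove the spectral gap and transitivity. Section~\ref{s:proof} completes the proof of Theorem~\ref{t1}. The appendix, which is not needed for the theorem, shows that $\Lambda$ is a relative homoclinic class with intermingled contracting and expanding central behavior, as is the set in~\cite{DGR14}.

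\section{Base dynamics}\label{s:base}

Take pairwise disjoint sets $A_0,\ldots,A_k$ with $\#A_\ell=k+2-\ell$. Let $A$ be their union, let $N=\#A$, and let $\sigma$ be the shift on $\Sigma=A^\bZ$. The symbols in $A_\ell$ have \emph{level} $\ell$. A pair $ab$ of symbols of different levels is a \emph{switch}. The sequences without switches form the disjoint full shifts $H_\ell\eqdef A_\ell^\bZ$, whose entropies $h_\ell\eqdef\log\#A_\ell$ satisfy $h_0>\cdots>h_k>0$.

Starting from a number $\chi_0>0$, to be fixed in Section~\ref{ss.ifs}, define $\chi_0<\chi_1<\cdots<\chi_k$ by
\begin{equation}\label{e.chi}
	\chi_\ell\eqdef\chi_{\ell-1}+\frac{h_{\ell-1}-h_\ell}{\lvert t_\ell\rvert},
\end{equation}
and put
\[
	P_\ell(t)\eqdef h_\ell-t\,\chi_\ell,\qquad
	\bP(t)\eqdef\max_{\ell=0,\ldots,k}P_\ell(t).
\]

\begin{lemma}\label{l.lines}
We have $\bP=P_0$ on $[t_1,\infty)$, $\bP=P_\ell$ on $[t_{\ell+1},t_\ell]$ for $0<\ell<k$, and $\bP=P_k$ on $(-\infty,t_k]$.
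\end{lemma}

\begin{proof}
By~\eqref{e.chi}, $P_j(t)-P_{j-1}(t)=(\chi_j-\chi_{j-1})(t_j-t)$. So the sequence $j\mapsto P_j(t)$ is non-decreasing as long as $t_j\ge t$ and decreasing afterwards.
\end{proof}

\section{Smooth realization}\label{s:smooth}

\subsection{The fiber maps}\label{ss.ifs}

We use the following maps of $[0,1]$.
\begin{itemize}
\item[(F0)] For $\ell=0,\ldots,k$, let
\[
	f_\ell(x)\eqdef\frac{e^{\chi_\ell}x}{1-x+e^{\chi_\ell}x}.
\]
This map fixes $0$ and $1$, with $f_\ell'(0)=e^{\chi_\ell}$ and $f_\ell'(1)=e^{-\chi_\ell}$.
\item[(F1)] Let $g\colon[0,1]\to[0,1)$ be any $C^\infty$ map with $g'<0$, $g(1)=0$, and $g'(1/2)<-1$. (The last inequality is used only in the appendix.)
\end{itemize}
All these maps send $(0,1)$ into itself, and
\begin{equation}\label{e.cycle}
	g(1)=0,\qquad g(0)\in(0,1).
\end{equation}
With $\rho(x)\eqdef x(1-x)$, for $x\in(0,1)$ we have
\begin{equation}\label{e.rho}
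	\frac{f_\ell'(x)\,\rho(x)}{\rho(f_\ell(x))}=1,\qquad
	D(x)\eqdef\frac{\lvert g'(x)\rvert\,\rho(x)}{\rho(g(x))}
	=\frac{1-x}{g(x)}\cdot\frac{x\,\lvert g'(x)\rvert}{1-g(x)}.
\end{equation}
Since $D(x)\to0$ as $x\to0$ and $D(x)\to1$ as $x\to1$, the number $K\eqdef\log\sup D$ is finite and non-negative. It depends only on $g$. We now fix $\chi_0$ so that
\begin{equation}\label{e.choice}
	\chi_0>K+\frac{\log N}{\lvert t_0\rvert}
	\qquad\text{and}\qquad
	\frac{\chi_i}{\chi_j}\ \text{ is irrational for all }i\ne j.
\end{equation}
The differences $\chi_i-\chi_j$ are non-zero and do not depend on $\chi_0$, so the second requirement excludes only countably many values.

For $a,b\in A$ let
\[
	f_{ab}\eqdef
	\begin{cases}
		f_\ell&\text{ if }a,b\in A_\ell,\\
		g&\text{ if $ab$ is a switch}.
	\end{cases}
\]
We call $w=a_0\ldots a_n$ a \emph{word from $a_0$ to $a_n$} and write $f_w\eqdef f_{a_{n-1}a_n}\circ\cdots\circ f_{a_0a_1}$. The skew product
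\[
	T\colon\Sigma\times[0,1]\to\Sigma\times[0,1],\qquad
	T(\xi,x)\eqdef(\sigma\xi,f_{\xi_0\xi_1}(x)),
\]
is continuous and injective. It restricts to a homeomorphism of the compact set of points that have a full backward orbit,
\begin{equation}\label{e.X}
	X\eqdef\big\{(\xi,x)\colon x\in f_{\xi_{-n}\ldots\,\xi_0}([0,1])\text{ for all }n\ge1\big\}.
\end{equation}

\subsection{The diffeomorphism}\label{ss.diffeo}

Fix $\lambda\in(0,1/N)$ such that $\lambda<\lvert f_{ab}'\rvert<\lambda^{-1}$ on $[0,1]$ for all $a,b$. Take pairwise disjoint closed intervals $J_a\subset(0,1)$, $a\in A$, of length $\lambda$, and let $e_a\colon[0,1]\to J_a$ be the increasing affine bijection. Let $S_{ab}$ be a similarity of $[0,1]^{d-2}$ onto $J_a^{d-2}$ that reverses orientation exactly when $ab$ is a switch. On the box $\CC_{ab}\eqdef[0,1]^{d-2}\times e_a(J_b)\times[0,1]$ put
\begin{equation}\label{e.F}
	F(s,u,x)\eqdef\big(S_{ab}(s),\,e_a^{-1}(u),\,f_{ab}(x)\big).
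\end{equation}
The boxes are pairwise disjoint, and so are their images, which lie in $J_a^{d-2}\times J_b\times[0,1]$. Each map~\eqref{e.F} is an orientation preserving embedding. These facts persist when the maps are extended to slightly larger smooth discs.

The disc theorem (\cite{Pal}, \cite[Chapter 8, Theorem 3.1]{Hir}) states that two orientation preserving embeddings of the closed $d$-disc in a connected oriented $d$-manifold without boundary differ by a compactly supported diffeomorphism. Apply it to one disc after another, each time in the (connected) complement in $\bR^d$ of the images of the preceding discs. This extends $F$ to a compactly supported $C^\infty$ diffeomorphism of $\bR^d$. We identify $\bR^d$ with a chart of $M$ and let $F$ be the identity elsewhere. Define
\[
	\CC\eqdef\bigcup_{a,b}\CC_{ab},\qquad
	\Lambda\eqdef\bigcap_{n\in\bZ}F^n(\CC).
\]

The image $F(\CC_{ab})$ meets only boxes of the form $\CC_{bb'}$. So each $p=(s,u,x)\in\Lambda$ has an itinerary $\xi\in\Sigma$, given by $F^n(p)\in\CC_{\xi_n\xi_{n+1}}$. Conversely, each $\xi\in\Sigma$ determines one pair $(s,u)$, through the nested sets $S_{\xi_{-1}\xi_0}\circ\cdots\circ S_{\xi_{-n}\xi_{-n+1}}([0,1]^{d-2})$ and $e_{\xi_0}\circ\cdots\circ e_{\xi_n}([0,1])$, and $(s,u,x)$ lies in $\Lambda$ exactly when $(\xi,x)\in X$. Thus $p\mapsto(\xi,x)$ is a homeomorphism conjugating $F|_\Lambda$ to $T|_X$. From now on we identify these two systems.

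By~\eqref{e.F}, the directions of $s$, $x$, and $u$ define invariant bundles $E^s$, $E^c$, and $E^u$, on which $dF$ multiplies lengths by $\lambda$, $\lvert f_{ab}'(x)\rvert$, and $\lambda^{-1}$. By the choice of $\lambda$, this splitting is partially hyperbolic, and
\[
	\varphi(\xi,x)=-\log\,\lvert f_{\xi_0\xi_1}'(x)\rvert.
\]
Here we use the Euclidean metric near $\CC$. Any other Riemannian metric changes $\varphi$ by a continuous coboundary, which has no effect on~\eqref{e.vp}.

\subsection{The spectral gap}

The \emph{lateral horseshoes} are the invariant sets $\Lambda_\ell\eqdef H_\ell\times\{0\}\subset\Lambda$. On $\Lambda_\ell$ we have $\varphi\equiv-\chi_\ell$. The \emph{central exponent} of an ergodic measure $\mu$ on $\Lambda$ is $\chi(\mu)\eqdef-\int\varphi\,d\mu$.

\begin{lemma}\label{l.gap}
If an ergodic measure $\mu$ is not supported on one of the sets $\Lambda_0,\ldots,\Lambda_k$, then $\chi(\mu)\le K$.
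\end{lemma}

\begin{proof}
For $x\in(0,1)$ and $w=\xi_0\ldots\xi_n$, the chain rule and~\eqref{e.rho} give
\[
	\lvert f_w'(x)\rvert\le e^{nK}\,\frac{\rho(f_w(x))}{\rho(x)}\le\frac{e^{nK}}{\rho(x)}.
\]
So if $\{0<x<1\}$ has positive measure, then $\chi(\mu)\le K$ by Birkhoff's theorem.

Otherwise almost every orbit keeps its central coordinate in $\{0,1\}$. By~\eqref{e.cycle} its itinerary has at most one switch, and so, by Poincar\'e recurrence, almost every itinerary has none. Being ergodic, $\mu$ is then supported on a single set $H_\ell\times\{0\}$ or $H_\ell\times\{1\}$. The first case is excluded, and in the second $\chi(\mu)=-\chi_\ell<0\le K$.
\end{proof}

\subsection{Transitivity}

Identify $(0,1)$ with $\bR$ by $y=\log\frac{x}{1-x}$, and write $\widehat f$ for a map $f$ expressed in this coordinate. Then $\widehat f_\ell(y)=y+\chi_\ell$. As $y\to+\infty$, that is, as $x\to1$, we have $\widehat g\,'(y)=-D(x)\to-1$ and
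\[
	\widehat g(y)+y=\log\frac{g(x)}{1-x}+\log\frac{x}{1-g(x)}
	\ \longrightarrow\ \kappa\eqdef\log\,\lvert g'(1)\rvert.
\]

\begin{lemma}\label{l.refl}
If $ab$ is a switch, then every reflection $y\mapsto r-y$, $r\in\bR$, is a limit, in the $C^1$ topology on compact sets, of maps $\widehat f_w$ with $w$ a word from $a$ to $b$.
\end{lemma}

\begin{proof}
Let $i\ne j$ be the levels of $a$ and $b$. For $w=a^{n+1}b^{m+1}$ we have
\[
	\widehat f_w(y)=\widehat g(y+n\chi_i)+m\chi_j=(\kappa+m\chi_j-n\chi_i)-y+o(1),
\]
where the error does not depend on $m$ and tends to $0$ in $C^1$ on compact sets as $n\to\infty$. Since $\chi_i/\chi_j$ is positive and irrational, we can let $n,m\to+\infty$ in such a way that $m\chi_j-n\chi_i\to r-\kappa$.
\end{proof}

\begin{corollary}\label{c.dense}
For all $a,b\in A$ and $x\in[0,1]$, the points $f_w(x)$, with $w$ a word from $a$ to $b$, are dense in $[0,1]$.
\end{corollary}

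\begin{proof}
By~\eqref{e.cycle}, two switches bring $x$ into $(0,1)$. After a third one, if necessary, the current symbol and $b$ have different levels. Now apply Lemma~\ref{l.refl}.
\end{proof}

\begin{proposition}\label{p.trans}
The map $F|_\Lambda$ is topologically transitive.
\end{proposition}

\begin{proof}
Let $(\xi,x),(\eta,z)\in\Lambda$ and $n\ge1$. By~\eqref{e.X}, the point $z$ is in the image of $f_{\eta_{-n}\ldots\,\eta_0}$. So Corollary~\ref{c.dense} gives a word $w=a_0\ldots a_m$ from $\xi_n$ to $\eta_{-n}$ with
\[
	\big\lvert(f_{\eta_{-n}\ldots\,\eta_0}\circ f_w\circ f_{\xi_0\ldots\,\xi_n})(x)-z\big\rvert<1/n.
\]
Let $\zeta$ agree with $\xi$ up to position $n$ and continue with $a_1\ldots a_m\,\eta_{-n+1}\,\eta_{-n+2}\ldots$ The condition in~\eqref{e.X} involves no positive positions, so $(\zeta,x)\in\Lambda$. For large $n$, this point is arbitrarily close to $(\xi,x)$ and its image under $F^{2n+m}$ is arbitrarily close to $(\eta,z)$. Thus every non-empty open subset of $\Lambda$ has a forward image meeting any other one. By Baire's theorem there is a dense forward orbit.
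\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s:proof}

By Section~\ref{ss.diffeo} and Proposition~\ref{p.trans}, the set $\Lambda$ is partially hyperbolic and transitive. To compute the pressure we need the standard fact that interval fibers carry no entropy.

\begin{lemma}\label{l.entropy}
Every invariant probability measure $\mu$ on $\Lambda$ has $h(\mu)\le\log N$.
\end{lemma}

\begin{proof}
Bowen's inequality~\cite[Theorem 17]{Bow} states that the topological entropy of a continuous map of a compact metric space is at most that of a factor plus the supremum of the entropies of the fibers. Apply it to $T$ and its factor $\sigma$, which has entropy $\log N$. Consider the intervals between consecutive points of an $(n,\varepsilon)$-separated subset of $\{\xi\}\times[0,1]$. Each becomes longer than $\varepsilon$ at one of the times $0,\ldots,n-1$. As the fiber maps are injective, at most $1/\varepsilon$ of them do so at any given time. So the set has at most $1+n/\varepsilon$ points, and each fiber has zero entropy.
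\end{proof}

Let $t\le t_0$ and let $\mu$ be ergodic. If $\mu$ is not supported on a lateral horseshoe, then Lemmas~\ref{l.gap} and~\ref{l.entropy} and~\eqref{e.choice} give
\[
	h(\mu)+t\int\varphi\,d\mu\le\log N+\lvert t\rvert K<\lvert t\rvert\,\chi_0<P_0(t).
\]
If $\mu$ is supported on $\Lambda_\ell$, then
\[
	h(\mu)+t\int\varphi\,d\mu=h(\mu)-t\,\chi_\ell\le P_\ell(t),
\]
with equality for the uniform Bernoulli measure $\mu_\ell$ on $\Lambda_\ell$. Hence, by~\eqref{e.vp},
\[
	P(t)=\bP(t)\quad\text{ for every }t\le t_0.
\]
Lemma~\ref{l.lines} now gives item (1). It also shows that at $t_\ell$, $\ell=1,\ldots,k$, the left derivative of $P$ is $-\chi_\ell$ and the right derivative is $-\chi_{\ell-1}$, which gives item (2). Finally, $P(t_\ell)=P_{\ell-1}(t_\ell)=P_\ell(t_\ell)$, so $\mu_{\ell-1}$ and $\mu_\ell$ are ergodic equilibrium states for $t_\ell\,\varphi$. Their entropies $h_{\ell-1}$ and $h_\ell$ are positive, and their central exponents are the two ends of the spectral gap $(\chi_{\ell-1},\chi_\ell)$. This gives item (3) and proves the theorem.
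\hfill$\square$

\appendix

\section{Homoclinic structure of the example}

The set $\Lambda$ contains the uncountably many central segments (spines) that form $H_\ell\times[0,1]$. They join the horseshoe $\Lambda_\ell$, which expands the center, to the horseshoe $H_\ell\times\{1\}$, which contracts it. Being transitive, $\Lambda$ is therefore not hyperbolic. We now show that the two behaviors are intermingled. The \emph{homoclinic class relative to $\CC$} of a saddle is the closure of those transverse homoclinic points of its orbit whose orbits stay in $\CC$.

\begin{proposition}\label{p.class}
The hyperbolic periodic points with central coordinate in $(0,1)$ and contracting center are dense in $\Lambda$, and so are those with expanding center. The set $\Lambda$ is the homoclinic class relative to $\CC$ of each of these points.
\end{proposition}

We work in the coordinate $y$. Let $\cF_{ab}$ be the closure, in the $C^1$ topology on compact sets, of the set of maps $\widehat f_w$ with $w$ a word from $a$ to $b$. Joining words at their common end symbol shows that $\cF_{bc}\circ\cF_{ab}\subset\cF_{ac}$.

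\begin{lemma}\label{l.jets}
For all $a,b\in A$ and $y,y'\in\bR$ there is $\psi\in\cF_{ab}$ with $\psi(y)=y'$ and $\psi'(y)\ne0$. Moreover, $\lvert\psi'(y)\rvert$ can be taken arbitrarily large or arbitrarily small.
\end{lemma}

\begin{proof}
We may assume that $ab$ is a switch, since the other case follows by composing two maps. Then $\cF_{ab}$ and $\cF_{ba}$ contain $\widehat g$ and, by Lemma~\ref{l.refl}, all reflections. So $\cF_{ab}$ contains every composition of an odd number of these maps. Given $p\in\bR$, take reflections with $R_1(y)=p$, $R_2(\widehat g(p))=p$, and $R_3(\widehat g(p))=y'$. Then
\[
	\psi\eqdef R_3\circ\widehat g\circ(R_2\circ\widehat g)^j\circ R_1\in\cF_{ab}
\]
sends $y$ to $y'$, and $\lvert\psi'(y)\rvert=\lvert\widehat g\,'(p)\rvert^{j+1}$. It remains to note that $\lvert\widehat g\,'\rvert=D$ takes values on both sides of $1$, because $D(x)\to0$ as $x\to0$ and $D(1/2)\ge\lvert g'(1/2)\rvert>1$.
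\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.class}]
Let $V\subset\Lambda$ be open and let $(\xi,x)\in V$. Put $v=\xi_{-n}\ldots\xi_n$ with $n$ large. By~\eqref{e.X} and continuity, there is a non-empty open interval $I\subset\bR$ such that any orbit in $\Lambda$ that begins to read $v$ with coordinate $y\in I$ is in $V$ after $n$ steps. Fix $z\in I$.

Lemma~\ref{l.jets} gives $\psi\in\cF_{\xi_n\xi_{-n}}$ such that $z$ is a hyperbolic fixed point of $\psi\circ\widehat f_v$, contracting or expanding as we choose. Such points persist under $C^1$ perturbations. So for some word $w$ from $\xi_n$ to $\xi_{-n}$, the map $\widehat f_w\circ\widehat f_v$ has a fixed point of the same type in $I$. The corresponding periodic orbit lies in $\Lambda$ and meets $V$. This proves the first assertion.

Now let $Q$ be any hyperbolic periodic point as in the statement. Its itinerary repeats a word $\omega$ from some symbol $a$ to $a$, and its coordinate $q\in\bR$ is a hyperbolic fixed point of $\widehat f_\omega$. Use Lemma~\ref{l.jets} to choose $\psi_1\in\cF_{a\xi_{-n}}$ sending $q$ to $z$ and $\psi_2\in\cF_{\xi_na}$ sending $\widehat f_v(z)$ to $q$. Let $L$ be a compact interval centered at $q$, so small that $\psi_1(L)\subset I$, that $\psi_2\circ\widehat f_v\circ\psi_1$ is strictly monotone on $L$, and that $L$ lies in the local stable or unstable set of $q$ for $\widehat f_\omega$. Approximating $\psi_1,\psi_2$ by maps $\widehat f_{w_1},\widehat f_{w_2}$, we obtain $\theta=\widehat f_{w_2}\circ\widehat f_v\circ\widehat f_{w_1}$ with
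\[
	\widehat f_{w_1}(L)\subset I,\qquad\theta(q)\in L,\qquad q\in\theta(L).
\]
Join the words $\ldots,\omega,\omega,w_1,v,w_2,\omega,\omega,\ldots$ into an itinerary. Take the orbit that begins to read $w_1$ at $q$ if $Q$ has contracting center, and at $\theta^{-1}(q)\in L$ if it has expanding center. This orbit lies in $\Lambda$, meets $V$, and is homoclinic to the orbit of $Q$. Its closure is in the interior of $\CC$, where $F$ has the product form~\eqref{e.F}. Hence along it the stable and unstable manifolds are tangent to $E^s\oplus E^c$ and $E^u$ in the first case, and to $E^s$ and $E^c\oplus E^u$ in the second. So the intersection is transverse. Thus the relative homoclinic class of $Q$, which is a closed subset of $\Lambda$, meets every non-empty open $V\subset\Lambda$, and therefore equals $\Lambda$.
\end{proof}

\end{document}
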